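\documentclass[aps,prx,onecolumn,notitlepage,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Lamb-Shift Potential and Canonically Consistent Master Equations of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum system in weak contact with a heat bath settles into the mean-force Gibbs state, but the time-convolutionless (TCL) master equation of order $2k$ generally misses the order-$2k$ part of that state. At lowest order the missing part can be restored from Redfield data. The agreement of this repair with the TCL4 dynamics has rested on a selection rule proved only for a qubit. Here we prove the rule for any number of levels. It follows from an identity valid at every order: the TCL generator of order $2k$ annihilates the exact mean-force Gibbs state up to order $2k+2$, with an explicit constant that depends on the bath alone. We then reduce the stationary content of each order to one Hermitian matrix, a generalized Lamb shift. These matrices generate a potential whose gradient is the equilibrium state, so the generator of order $2k$ fixes that state through order $2k$. The resulting closures obey error bounds against the exact dynamics that are uniform in time and hold through level crossings.
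\end{abstract}

\maketitle

\section{Introduction}

A small system coupled to a thermal reservoir is expected to approach the reduced Gibbs state of the interacting whole, known as the mean-force Gibbs state. For the exact dynamics this is a theorem under suitable conditions~\cite{BFS,DRK}. Calculations, however, use truncated master equations, and a truncation need not inherit the equilibrium of the model from which it came.

The difficulty appears at the first nontrivial order. In the weak-coupling limit the Davies generator has the bare Gibbs state as its fixed point~\cite{Davies}. The Redfield (TCL2) generator also gives the second-order coherences~\cite{Mori,Subasi}, but its second-order populations are generally wrong. Relaxation is itself a second-order process, so an error in the generator is amplified by two powers of the coupling in the stationary state. The same loss occurs at every order of the TCL expansion~\cite{Fleming,Tupkary}.

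Two remedies have been developed. One is to compute the next order. Crowder \textit{et al.} found numerically that TCL4 restores the second-order populations at zero temperature~\cite{Crowder}, and Kumar \textit{et al.} proved the corresponding statement for the spin-boson model~\cite{Kumar}. The other is to repair the Redfield equation. Thingna, Wang, and H\"anggi obtained the populations by analytic continuation of its coherences~\cite{Thingna}, and Becker \textit{et al.} built the equilibrium correction into a canonically consistent equation~\cite{Becker}.

Davidovic recently connected these remedies~\cite{D}. He reduced the TCL4 population generator to a virtual coherence pathway made of Redfield data, which closes the Redfield equation with a single diagonal source. The reduction depends on a selection rule that was proved for a qubit, tested numerically for four levels, and assumed in general. It also requires level spacings large compared with the relaxation rates. A later extension to several baths remains at fourth order and at nondegenerate spectra~\cite{CCD}.

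Rigorous results address neighboring questions. Merkli~\cite{Merkli} and Pei and Chen~\cite{Pei} constructed completely positive equations with second-order error at all times. Both take the equilibrium state as an input, exactly in the first case and through second order in the second. Agerskov and Nathan bounded the residual of master equations of arbitrary order for factorized initial states~\cite{AN}. These works do not determine how the equilibrium state is encoded in a TCL generator of general order.

We settle this question by starting the dynamics in the interacting Gibbs state, where the exact solution is constant. Mori and Miyashita used this starting point at second order~\cite{Mori}. We combine it with an iterated Wick expansion of the kind introduced in Refs.~\cite{NR,AN}, extended here to correlated thermal states. Applied to the bath force, the expansion controls both the equation of motion and the interaction energy. The former gives the selection rule, and the latter gives a replacement for the virtual coherence pathway at every order.

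\subsection{Main Result and Paper Outline}

Consider an $N$-level system with Hamiltonian $H_S$, coupled with strength $\lambda$ to a harmonic bath at inverse temperature $\beta$. Let $\tau$ be the exact mean-force Gibbs state, and write
\begin{equation}
L_k=L^{(0)}+\sum_{j=1}^k\lambda^{2j}L^{(2j)},
\qquad
\tau_k=\sum_{j=0}^k\lambda^{2j}\tau^{(2j)}
\end{equation}
for the asymptotic TCL generator and the expansion of $\tau$, each truncated at order $2k$. Bath memory is measured by constants $M_j$, defined in Eq.~\eqref{Eq:M}. The constant $M_j$ is finite when the bath correlation function has $j-1$ absolute moments. The following statements hold for every $k\ge1$.

\emph{Stationary identity.} For every $N$, $H_S$, and $\lambda$,
\begin{equation}
\|L_k\tau\|_1\le M_{k+1}\lambda^{2k+2}.
\label{Eq:Main1}
\end{equation}
The case $k=2$ implies the TCL4 selection rule for arbitrary $N$.

\emph{Lamb-shift recursion.} Each order of the TCL expansion defines a Hermitian $N\times N$ matrix $h^{(2j)}$, Eq.~\eqref{Eq:h}, and $h^{(2)}$ is the Redfield Lamb shift. If $M_k<\infty$, then
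\begin{equation}
\tau^{(2k)}=\nabla F^{(2k)},
\qquad
F^{(2k)}=\frac1k\sum_{j=1}^k\Tr\big(h^{(2j)}\tau^{(2k-2j)}\big),
\label{Eq:Main2}
\end{equation}
where $\nabla$ is the gradient with respect to $H_S$ and $\tau^{(0)}$ is the bare Gibbs state. Thus $\tau_k$ is determined by TCL data of order at most $2k$, for degenerate and nondegenerate spectra alike.

\emph{Canonical closure.} Let $L_k(t)$ be the truncated generator at finite time, and let $\rho_k$ solve
\begin{equation}
\frac{d\rho_k}{dt}=L_k(t)\rho_k-L_k\tau_k,
\qquad \rho_k(0)=\rho(0).
\label{Eq:Closure}
\end{equation}
Suppose that $M_{k+2}<\infty$ and that $H_S$ ranges over a compact set $\mathcal K$ on which the Davies dynamics is mixing (Sec.~\ref{Sec:Closure}). There are constants $\kappa,\eta,\lambda_0>0$ such that the exact reduced state $\rho(t)$, evolved from any factorized state with a thermal bath, satisfies
\begin{equation}
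\|\rho(t)-\rho_k(t)\|_1
\le\kappa\lambda^{2k+2}\Big[1+\|\rho(0)-\tau^{(0)}\|_1\,t\,e^{-\eta\lambda^2t}\Big]
\label{Eq:Main3}
\end{equation}
for all $t\ge0$, $0<\lambda\le\lambda_0$, and $H_S\in\mathcal K$. No relation between level spacings and relaxation rates is required.

The closure of Ref.~\cite{D} is the case $k=1$, with $L_1(t)$ replaced by its limit and only the diagonal of the source retained. Sections~\ref{Sec:Identity}, \ref{Sec:Potential}, and \ref{Sec:Closure} derive the three statements in turn. The supporting estimates and the fourth-order algebra are in the appendices.

\section{System, Bath, and Generators}

The total Hamiltonian is
\begin{equation}
H=H_S+H_B+\lambda H_I,
\qquad
H_I=\sum_\alpha A_\alpha\otimes B_\alpha .
\end{equation}
There are finitely many Hermitian $A_\alpha$, normalized by $\|A_\alpha\|\le1$, and the $B_\alpha$ are Hermitian and linear in the bath oscillators. The thermal correlations are
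\begin{equation}
C_{\alpha\alpha'}(z)=\langle B_\alpha(z)B_{\alpha'}\rangle
=\frac1\pi\int d\omega\,J_{\alpha\alpha'}(\omega)e^{-i\omega z}.
\end{equation}
The matrix $J(\omega)$ is positive semidefinite and obeys the Kubo--Martin--Schwinger (KMS) condition $J(-\omega)=e^{-\beta\omega}J(\omega)^T$, with $0<\beta<\infty$. We take $J$ to be integrable, so that $C$ is bounded and continuous on the strip $-\beta\le\operatorname{Im}z\le0$. The Drude--Lorentz bath is included as a limit in Appendix~\ref{App:Wick}.

With $c(s)=4\sum_{\alpha\alpha'}|C_{\alpha\alpha'}(s)|$ and $\ell_i=s_1+\dots+s_i$, define
\begin{equation}
M_j=2^{j-1}\int_{[0,\infty)^j}d^js\;c(s_1)\cdots c(s_j)\,\ell_1\cdots\ell_{j-1}.
\label{Eq:M}
\end{equation}
This is finite exactly when $\int_0^\infty(1+s)^{j-1}c(s)\,ds<\infty$. Superoperator norms are induced by the trace norm unless stated otherwise.

\subsection{Bath Force and Lamb-Shift Matrices}

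The reduced state obeys the exact equation
\begin{equation}
\dot\rho=L^{(0)}\rho-i\sum_\alpha[A_\alpha,f_\alpha],
\qquad
f_\alpha(t)=\lambda\Tr_B\big[B_\alpha\rho_{\rm tot}(t)\big],
\label{Eq:EOM}
\end{equation}
where $L^{(0)}=-i[H_S,\cdot]$. We call $f_\alpha$ the bath force. For a factorized initial state, fixed $t$, and small $\lambda$, the map $\rho(0)\mapsto\rho(t)$ is invertible. The force then has a unique expansion $f_\alpha(t)=\sum_j\lambda^{2j}\Lambda_\alpha^{(2j)}(t)\rho(t)$, and the TCL coefficients are
\begin{equation}
L^{(2j)}(t)X=-i\sum_\alpha\big[A_\alpha,\Lambda_\alpha^{(2j)}(t)X\big].
\label{Eq:LLambda}
\end{equation}
In other words, $\Lambda^{(2j)}_\alpha$ is the usual ordered cumulant~\cite{vK,CS} with its outermost commutator left off. It is available whenever $L^{(2j)}$ is computed from that cumulant.

We omit the time argument for the limit $t\to\infty$, which exists when $M_j<\infty$. Closing the outermost vertex with a trace defines the \emph{Lamb-shift matrix} $h^{(2j)}$:
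\begin{equation}
\Tr\big(h^{(2j)}X\big)=\frac12\sum_\alpha\Tr\big(A_\alpha\Lambda_\alpha^{(2j)}X\big)
\quad\text{for all }X.
\label{Eq:h}
\end{equation}
It is Hermitian because $\Lambda^{(2j)}_\alpha$ preserves Hermiticity. At second order,
\begin{equation}
\Lambda^{(2)}_\alpha X=-i\big(K_\alpha X-XK_\alpha^\dagger\big),
\qquad
h^{(2)}=\frac1{2i}\sum_\alpha\big(A_\alpha K_\alpha-K_\alpha^\dagger A_\alpha\big),
\end{equation}
with $K_\alpha=\sum_{\alpha'}\int_0^\infty ds\,C_{\alpha\alpha'}(s)A_{\alpha'}(-s)$ and $A(s)=e^{iH_Ss}Ae^{-iH_Ss}$. This is the nonsecular Lamb shift of the Redfield equation.

For a single coupling operator we use the notation of Ref.~\cite{D}. Thus $\Gamma_\omega=\int_0^\infty C(s)e^{i\omega s}ds=J_\omega+iS_\omega$, a subscript $nk$ stands for the frequency $\omega_{nk}=E_n-E_k$, and a prime denotes a frequency derivative.

\subsection{Equilibrium State and Free Energy}

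Let $Z=\Tr e^{-\beta H}$, and let $Z_S$ and $Z_B$ be the uncoupled partition functions. The mean-force Gibbs state and its free energy are
\begin{equation}
\tau=\frac{\Tr_Be^{-\beta H}}{Z},
\qquad
F(H_S,\lambda)=-\frac1\beta\ln\frac{Z}{Z_B}=\sum_{j\ge0}\lambda^{2j}F^{(2j)}.
\end{equation}
Define the gradient by $dF=\Tr(\nabla F\,dH_S)$, and let $f_\alpha^{\rm eq}$ be the force in the interacting Gibbs state. Differentiating $Z$ gives
\begin{equation}
\nabla F=\tau,
\qquad
\lambda\,\partial_\lambda F=\sum_\alpha\Tr\big(A_\alpha f^{\rm eq}_\alpha\big).
\label{Eq:Thermo}
\end{equation}
Both $\tau$ and $F$ are analytic in $\lambda^2$ near zero, and
\begin{equation}
\|\tau-\tau_k\|_1=O(\lambda^{2k+2})
\label{Eq:Taylor}
\end{equation}
uniformly in $N$ and $H_S$ (Appendix~\ref{App:Wick}).

\section{Stationary Identity and the Selection Rule\label{Sec:Identity}}

Our main tool is an expansion of the force with a remainder that does not grow in time. If $M_{k+1}<\infty$, then for every $\lambda$
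\begin{equation}
\sum_\alpha\Big\|f_\alpha(t)-\sum_{j=1}^k\lambda^{2j}\Lambda^{(2j)}_\alpha(t)\rho(t)\Big\|_1
\le\tfrac12M_{k+1}\lambda^{2k+2}+\theta(t).
\label{Eq:Memory}
\end{equation}
For a factorized initial state, $\theta=0$. For the interacting Gibbs state the coefficients $\Lambda^{(2j)}_\alpha(t)$ are the same, and $\theta(t)\to0$ as $t\to\infty$. The proof is in Appendix~\ref{App:Memory}.

In the Gibbs state, $\rho(t)=\tau$ and $f_\alpha(t)=f_\alpha^{\rm eq}$ at all times. Taking $t\to\infty$ therefore gives
\begin{equation}
\sum_\alpha\Big\|f^{\rm eq}_\alpha-\sum_{j=1}^k\lambda^{2j}\Lambda^{(2j)}_\alpha\tau\Big\|_1
\le\tfrac12M_{k+1}\lambda^{2k+2}.
\label{Eq:Force}
\end{equation}
Insert this into Eq.~\eqref{Eq:EOM} with $\dot\rho=0$. Each commutator costs a factor of at most two, and the stationary identity~\eqref{Eq:Main1} follows.

\subsection{Order-by-Order Form\label{Sec:Damping}}

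Since $L_k\tau$ is analytic in $\lambda^2$, Eq.~\eqref{Eq:Main1} forces its Taylor coefficients through order $2k$ to vanish. In particular,
\begin{equation}
\sum_{j=0}^kL^{(2j)}\tau^{(2k-2j)}=0.
\label{Eq:Coeff}
\end{equation}

This identity needs only $M_k<\infty$. To see this, replace $C$ by
\begin{equation}
C_\delta(z)=C(z)\,e^{-\delta z(z+i\beta)},\qquad\delta>0.
\label{Eq:Damp}
\end{equation}
The new spectral matrix is $J$ convolved with a Gaussian $\phi$ of mean $\delta\beta$ and variance $2\delta$. Because $\phi(-\omega)=e^{-\beta\omega}\phi(\omega)$, it is again positive and KMS. All moments of $C_\delta$ are finite, so Eq.~\eqref{Eq:Coeff} holds for it. On the real axis and on the segment $[0,-i\beta]$ we have $|C_\delta|\le|C|$. Every term of Eq.~\eqref{Eq:Coeff} therefore converges as $\delta\to0$ by dominated convergence.

\subsection{TCL4 Selection Rule for Arbitrary $N$}

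Take one coupling operator and a nondegenerate $H_S$, and let $P$ and $Q$ project onto populations and coherences. Write $p$ and $q$ for the diagonals of $\tau^{(0)}$ and $\tau^{(2)}$. The Pauli generator and the virtual coherence pathway are
\begin{equation}
W=L^{(2)}_{PP},
\qquad
V=L^{(2)}_{PQ}\big(L^{(0)}_{QQ}\big)^{-1}L^{(2)}_{QP}.
\end{equation}

The coherence part of Eq.~\eqref{Eq:Coeff} at $k=1$ gives $Q\tau^{(2)}=-(L^{(0)}_{QQ})^{-1}L^{(2)}_{QP}p$. Substituting this into the population part at $k=2$, we find
\begin{equation}
Wq+\big(L^{(4)}_{PP}-V\big)p=0.
\label{Eq:R2E}
\end{equation}
This is the equation for the TCL4 stationary correction, and it is solved by the equilibrium correction $q$.

The block $L^{(4)}_{PP}$ is a sum of three-frequency kernels~\cite{Crowder}. Reference~\cite{D} splits it as $L_{\rm rg}+N_{\rm rg}$, according to whether the sum $\Omega$ of the three frequencies vanishes. We assume that there are no accidental resonances, so that $\Omega=0$ only when the level indices force it. The resonant part satisfies
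\begin{equation}
Wq+L_{\rm rg}\,p=0.
\label{Eq:Lrg}
\end{equation}
This relation was obtained in Ref.~\cite{D} by induction on $N$, and Appendix~\ref{App:Rule} gives a short direct proof. Subtracting it from Eq.~\eqref{Eq:R2E} yields
\begin{equation}
(N_{\rm rg}-V)\,p=0,
\label{Eq:Rule}
\end{equation}
which is the selection rule, now for every $N$.

The argument so far uses $M_2<\infty$. Appendix~\ref{App:Rule} extends Eq.~\eqref{Eq:Rule} to every KMS bath with integrable $C(t)$. This includes the Ohmic bath with an exponential cutoff, whose correlations decay as $t^{-2}$.

\section{Lamb-Shift Potential\label{Sec:Potential}}

Equation~\eqref{Eq:Coeff} cannot by itself determine $\tau^{(2k)}$, because $L^{(0)}$ annihilates everything that commutes with $H_S$. This is the origin of the lost order. The missing information is in the force, and it is discarded by the commutator in Eq.~\eqref{Eq:LLambda}.

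\subsection{Recursion for the Stationary State}

Multiply the force in Eq.~\eqref{Eq:Force} by $A_\alpha$ and take the trace. With $g=\lambda^2$, Eqs.~\eqref{Eq:h} and~\eqref{Eq:Thermo} give
\begin{equation}
\Big|\partial_gF-\sum_{j=1}^kg^{j-1}\Tr\big(h^{(2j)}\nabla F\big)\Big|
\le\tfrac14M_{k+1}\,g^k.
\label{Eq:Transport}
\end{equation}
The equilibrium problem is thus a linear transport equation for one scalar function of $H_S$.

The coefficient of $g^{k-1}$ reads
\begin{equation}
kF^{(2k)}=\sum_{j=1}^k\Tr\big(h^{(2j)}\nabla F^{(2k-2j)}\big).
\end{equation}
Together with $\tau^{(2j)}=\nabla F^{(2j)}$, this is the recursion~\eqref{Eq:Main2}. The damping~\eqref{Eq:Damp} again lowers the requirement to $M_k<\infty$. The relation holds for every $H_S$ and its left side is analytic in $H_S$, so the gradient exists at degenerate spectra too. No energy denominator or inverse rate matrix appears.

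The first two potentials are
\begin{equation}
F^{(2)}=\Tr\big(h^{(2)}\tau^{(0)}\big),
\qquad
F^{(4)}=\tfrac12\Tr\big(h^{(4)}\tau^{(0)}+h^{(2)}\tau^{(2)}\big).
\end{equation}
For one coupling operator and a nondegenerate spectrum, $F^{(2)}=\sum_np_n\varepsilon_n$ with $\varepsilon_n=\sum_m|A_{nm}|^2S_{nm}$. Differentiating with respect to $E_n$ gives
\begin{equation}
q_n=\sum_m|A_{nm}|^2\big(p_nS'_{nm}-p_mS'_{mn}\big)-\beta p_n\big(\varepsilon_n-F^{(2)}\big).
\label{Eq:q}
\end{equation}
This is the known correction~\cite{Thingna,Cresser}. The analytic continuation of coherences is therefore equivalent to differentiating the thermally averaged Lamb shift.

The second potential goes beyond that procedure. It gives the fourth-order stationary state from TCL4, whereas solving the stationary equation would require TCL6~\cite{TCL6}.

\subsection{Lamb-Shift Flow}

The transport equation can also be integrated along its characteristics. Let $\tilde H(g)$ solve
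\begin{equation}
\frac{d\tilde H}{dg}=-\sum_{j=1}^kg^{j-1}h^{(2j)}(\tilde H),
\qquad
\tilde H(\lambda^2)=H_S,
\end{equation}
where $h^{(2j)}(\tilde H)$ is computed with $\tilde H$ as the system Hamiltonian. The right side is Lipschitz in $\tilde H$ when $M_{k+1}<\infty$ (Appendix~\ref{App:Iteration}), so $H_{\rm ren}=\tilde H(0)$ is well defined.

The total derivative of $F(\tilde H(g),\sqrt g)$ is the expression bounded in Eq.~\eqref{Eq:Transport}. Integrating from $0$ to $\lambda^2$ gives
\begin{equation}
\Big|F(H_S,\lambda)+\frac1\beta\ln\Tr e^{-\beta H_{\rm ren}}\Big|
\le\frac{M_{k+1}}{4(k+1)}\,\lambda^{2k+2}.
\label{Eq:Flow}
\end{equation}
To this accuracy, the open system has the free energy of an isolated system whose Hamiltonian has been carried along by the Lamb shifts. The bound holds for all $\lambda$ and is independent of $N$ and $H_S$. Temperature enters it only through $M_{k+1}$.

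Integration over a coupling constant is a classical device~\cite{Kirkwood}, and the Lamb-shift and mean-force Hamiltonians have been compared at second order~\cite{Lobejko}. The new ingredient here is Eq.~\eqref{Eq:Force}, which expresses the integrand through real-time TCL data at every order.

\section{Canonical Closures of Arbitrary Order\label{Sec:Closure}}

The preceding identities hold even if the system does not relax. To control the solutions of a master equation we need a relaxation condition.

We call $H_S$ \emph{mixing} if only multiples of the identity commute with all jump operators of its Davies generator. When $J(\omega)$ is positive definite at every Bohr frequency, including zero, this says that $H_S$ and the $A_\alpha$ have no common nontrivial invariant subspace. Degenerate Hamiltonians are allowed. Fix the bath, the $A_\alpha$, and a compact set $\mathcal K$ of mixing Hamiltonians.

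Appendix~\ref{App:Stability} shows that, if $M_k<\infty$, then on traceless matrices
\begin{equation}
\|e^{tL_k}\|\le\kappa\,e^{-\eta\lambda^2t},
\qquad
\|L_k^{-1}\|\le\kappa\lambda^{-2},
\label{Eq:Stability}
\end{equation}
for small $\lambda$ and all $H_S\in\mathcal K$. Here and below, $\kappa$ denotes constants independent of $t$, $\lambda$, and $H_S\in\mathcal K$.

\subsection{Stationary States}

By Eq.~\eqref{Eq:Coeff}, the source in the closure~\eqref{Eq:Closure} begins at order $2k+2$:
\begin{equation}
-L_k\tau_k=-\sum_{\substack{1\le i,j\le k\\ i+j>k}}\lambda^{2i+2j}L^{(2i)}\tau^{(2j)}.
\label{Eq:Source}
\end{equation}
It is Hermitian and traceless, and it involves no TCL data beyond order $2k$.

Without the source, Eq.~\eqref{Eq:Stability} shows that $L_k$ has a unique stationary matrix of unit trace, namely
\begin{equation}
\tau_k-L_k^{-1}(L_k\tau_k)=\tau+O(\lambda^{2k}).
\end{equation}
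For $k=2$, this establishes second-order return to equilibrium for TCL4 uniformly through level crossings. With the source, the unique stationary matrix is $\tau_k$, and the error drops to $O(\lambda^{2k+2})$ by Eq.~\eqref{Eq:Taylor}.

For $k=1$ the source is $-\lambda^4L^{(2)}\tau^{(2)}$. Its diagonal is the term $\lambda^4\,\mathrm{diag}(\bar Vp^{(0)})$ of Ref.~\cite{D}. For an off-diagonal matrix $X$, put $X'=(L^{(0)}_{QQ})^{-1}X$. Then
\begin{equation}
L_1^{-1}X=X'-\lambda^2L_1^{-1}L^{(2)}X'.
\end{equation}
Dropping the off-diagonal source therefore shifts the stationary state by $O(\lambda^4/\Delta)$, where $\Delta$ is the smallest level spacing. This confirms the diagonal closure for well-separated levels.

Near a crossing the off-diagonal source cannot be dropped in general. Consider a qubit with $H_S=\Delta\sigma_z/2$, coupled through $A_1=(1+\sigma_x)/2$ and $A_2=\sigma_z$ to two independent copies of an Ohmic bath. At $\Delta=0$,
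\begin{equation}
\tau^{(2)}=-\tfrac14\beta S_0\,\sigma_x,
\qquad
L^{(2)}\tau^{(2)}=\beta J_0S_0\,\sigma_x,
\qquad
L^{(2)}\tau^{(0)}=0.
\end{equation}
As $\Delta\to0$ at fixed $\lambda$, the diagonal source vanishes and the diagonal closure relaxes to $\tau^{(0)}$. Since $S_0<0$, it misses a nonzero second-order correction. Equation~\eqref{Eq:Closure} retains that correction.

\subsection{Transient Accuracy}

Combining the memory expansion, the stationary identity, and Eq.~\eqref{Eq:Stability} gives the bound~\eqref{Eq:Main3}. The details are in Appendix~\ref{App:Transient}.

The error is $O(\lambda^{2k})$ at all times. It is $O(\lambda^{2k+2})$ on bounded time intervals and again once $\eta\lambda^2t\ge4\ln(1/\lambda)$. If the system starts in its bare Gibbs state, the error is $O(\lambda^{2k+2})$ throughout. The larger intermediate term arises because the source does not correct the relaxation rates.

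For $k=1$, the uniform and late-time errors have the same orders as those of Ref.~\cite{Pei}, whose equation is also completely positive. Each further order gains two powers of $\lambda$ in both. In particular, the closed TCL4 equation has error $O(\lambda^4)$ at all times and $O(\lambda^6)$ in the stationary state.

\section{Discussion and Conclusions}

The redundancy found in TCL4 is a property of the whole TCL expansion. The generator of order $2k+2$ is never needed to find the equilibrium state through order $2k$. The Lamb-shift matrices of order at most $2k$, regarded as functions of $H_S$, already contain it. The selection rule is the fourth-order expression of the invariance of the interacting Gibbs state.

The results have several limitations. The closures preserve trace and Hermiticity but need not be completely positive, although Eq.~\eqref{Eq:Main3} bounds any negative eigenvalue. The constants in Eqs.~\eqref{Eq:Main1} and~\eqref{Eq:Flow} are explicit and independent of dimension, while those in Eq.~\eqref{Eq:Main3} come from compactness and may depend on $N$. Algebraically decaying correlations restrict the admissible $k$, as expected from the late-time divergences of TCL generators~\cite{Lampert}.

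Finally, the derivation uses a common temperature twice: to supply an invariant total state, and to write the reduced state as a gradient. Whether nonequilibrium stationary states admit a comparable reduction remains open.

\appendix

\section{Proof of the Memory Expansion\label{App:Memory}}

\subsection{Wick Series and the Continuum Limit\label{App:Wick}}

Divide $\omega>0$ into finitely many cells, replace $J(\omega)d\omega$ on each cell by a point mass, and fix the negative frequencies by the KMS condition. The result describes finitely many oscillators, for which $e^{-\beta H}$ is trace class. Under refinement, the correlation function converges to $C$ uniformly on compact subsets of the strip.

At fixed $t$, the Wick series for $Z/Z_B$, $\rho(t)$, and $f_\alpha(t)$~\cite{FV,GSI} involve $C$ only on such a subset. Their $n$th terms are bounded by $\mathrm{const}^n/n!$, as are their first derivatives in $H_S$ and $\lambda$. They therefore converge to the continuum series, which we take as the definition of the continuum model. Normalization causes no difficulty, since $Z\ge Z_SZ_B$ by the Peierls--Bogoliubov inequality. It suffices to prove each fixed-time statement for finitely many modes, with all time integrals confined to $[0,t]$.

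Set $b=\sum_{\alpha\alpha'}\int_0^\beta|C_{\alpha\alpha'}(-iu)|\,du$. By H\"older's inequality, the coefficient of $\lambda^{2n}$ in $\Tr_Be^{-\beta H}/(Z_SZ_B)$ has trace norm at most $(\beta b)^n/n!$. On the disk $|\lambda^2|\beta b\le\frac12$, the trace of this series differs from $1$ by at most $e^{1/2}-1<1$. Hence $\tau$ and $F$ are analytic there, and Cauchy's estimate gives Eq.~\eqref{Eq:Taylor}. The coefficients are integrals of products of exponentials of $H_S$ divided by powers of $Z_S$, so they are analytic in $H_S$.

For the Drude--Lorentz bath, multiply $J$ by the even factor $e^{-\delta\omega^2}$. As $\delta\to0$, the correlation function converges in $L^1$ with every polynomial weight on the real axis, and in $L^1$ on $[0,-i\beta]$. The Wick series, $b$, and the $M_j$ then converge. Equations~\eqref{Eq:Taylor} and~\eqref{Eq:Force}, and Eq.~\eqref{Eq:Memory} with $\theta=0$, pass to the limit, together with their consequences.

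\subsection{Histories with Insertions}

Work in the interaction picture. For a label $\nu=(\alpha,\pm)$, define the contractions
\begin{equation}
\mathcal A_{\alpha+}(s)X=-iA_\alpha(s)X,
\qquad
\mathcal A_{\alpha-}(s)X=iXA_\alpha(s).
\end{equation}
Let $C_{\nu\nu'}$ equal $C_{\alpha\alpha'}$ for $\nu'=(\alpha',+)$ and $C^*_{\alpha\alpha'}$ for $\nu'=(\alpha',-)$. It does not depend on the sign in $\nu$, so we also write $C_{\alpha\nu'}$. Note that $\sum_{\nu\nu'}|C_{\nu\nu'}|=c$.

A \emph{history} $I$ is a finite list of labels with times in $[0,t]$, and $\mathcal A[I]$ is the chronological product of the corresponding $\mathcal A_\nu$. Define $\rho_v[I]$ as follows. Evolve the total state with the coupling switched on during $[0,v]$, apply each insertion of $I$ at its own time, including those later than $v$, and trace out the bath.

Unitary evolution, insertions, and the partial trace do not increase the trace norm, so
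\begin{equation}
\|\rho_v[I]\|_1\le1.
\label{Eq:Contract}
\end{equation}
Also $\rho_v[\varnothing]=\rho(v)$. If $w$ is the earliest time in $I$, then $\rho_w[I]=\mathcal A[I]\rho(w)$.

Differentiation with respect to $v$ brings down one bath operator at time $v$. By Wick's theorem it pairs with one earlier vertex, and the remaining vertices resum to the full evolution. The bath operator in $f_\alpha$ is treated in the same way. Thus
\begin{align}
\partial_v\rho_v[I]&=\lambda^2\sum_{\nu\nu'}\int_0^vds\,C_{\nu\nu'}(s)\,
\rho_v\big[I,(\nu,v),(\nu',v-s)\big]+\xi_v[I],
\label{Eq:Wick1}\\
f_\alpha(t)&=\lambda^2\sum_{\nu'}\int_0^tds\,C_{\alpha\nu'}(s)\,
\rho_t\big[(\nu',t-s)\big]+\xi_\alpha(t).
\label{Eq:Wick2}
\end{align}
We call each such pairing an arc of length $s$. For a factorized initial state the terms $\xi$ vanish.

For the Gibbs state, write
\begin{equation}
e^{-\beta H}=e^{-\beta(H_S+H_B)}\,\mathrm T\exp\Big[-\lambda\int_0^\beta H_I(-iu)\,du\Big].
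\end{equation}
The bath operator at time $v$ may now also pair with a vertex at $-iu$. This gives a factor $-\lambda C_{\alpha'\alpha}(-v-iu)$. Resumming the other vertices replaces the initial state by $e^{-(\beta-u)H}A_{\alpha'}e^{-uH}/Z$, which has trace norm at most one by H\"older's inequality.

Consequently $\|\xi_v[I]\|_1\le\lambda^2c_\beta(v)$ and $\sum_\alpha\|\xi_\alpha(t)\|_1\le\lambda^2c_\beta(t)$, where
\begin{equation}
c_\beta(v)=2\sum_{\alpha\alpha'}\int_0^\beta du\,|C_{\alpha'\alpha}(-v-iu)|.
\end{equation}
In the continuum, $c_\beta$ is bounded. It tends to zero as $v\to\infty$ by the Riemann--Lebesgue lemma at each $u$ and dominated convergence.

\subsection{Iteration and Remainder\label{App:Iteration}}

Let $I$ have earliest time $w$, and let $w\le v\le t$. Integrating $\rho_{v'}[I]$ from $w$ to $v$, and $\rho_{v'}[\varnothing]$ from $w$ to $t$, gives the exact identity
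\begin{equation}
\rho_v[I]=\mathcal A[I]\rho(t)
+\int_w^vdv'\,\partial_{v'}\rho_{v'}[I]
-\mathcal A[I]\int_w^tdv'\,\partial_{v'}\rho_{v'}[\varnothing].
\label{Eq:Step}
\end{equation}
Apply it to the integrand of Eq.~\eqref{Eq:Wick2}. Expand the two derivatives by Eq.~\eqref{Eq:Wick1}, and repeat on the resulting histories.

A term with $j$ arcs carries $\lambda^{2j}$ and $j$ correlation functions. These multiply a product of insertions acting on some $\rho_v[I]$. The first term of Eq.~\eqref{Eq:Step}, applied to all terms with $j$ arcs, gives a superoperator acting on $\rho(t)$. We call it $\lambda^{2j}\Lambda_\alpha^{(2j)}(t)$. It does not depend on the initial state. After $k$ rounds, the remainder consists of terms with $k+1$ arcs and the terms $\xi$.

If the arc lengths are $s_1,\dots,s_j$, all times in the term lie in $[t-\ell_j,t]$. This holds for $j=1$. The next arc has its later end at some $v'\in[t-\ell_j,t]$ and reaches back by $s_{j+1}$, which proves the claim by induction.

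Each new arc therefore costs at most a factor $2\lambda^2\ell_j\,c(s_{j+1})\,ds_{j+1}$, the two coming from the two integrals in Eq.~\eqref{Eq:Step}. The first arc, summed over $\alpha$, costs $\frac12\lambda^2c(s_1)\,ds_1$. The total weight of the terms with $j$ arcs is thus at most $\frac12\lambda^{2j}M_j$. By Eq.~\eqref{Eq:Contract}, the terms with $k+1$ arcs are bounded by $\frac12\lambda^{2k+2}M_{k+1}$.

The terms $\xi$ are bounded by
\begin{equation}
\theta(t)=\lambda^2c_\beta(t)+\sum_{j=1}^k2^{j-1}\lambda^{2j+2}
\int d^js\;c(s_1)\cdots c(s_j)\,\ell_1\cdots\ell_{j-1}
\int_{\max(0,t-\ell_j)}^tc_\beta(v)\,dv.
\end{equation}
The last integral is at most $\ell_j\sup c_\beta$, and it tends to zero at fixed $\ell_j$. Since $M_{k+1}<\infty$, dominated convergence gives $\theta(t)\to0$. This proves Eq.~\eqref{Eq:Memory}.

For factorized states and fixed $t$, the remainder is $O(\lambda^{2k+2})$ without any moment condition. By uniqueness of the expansion, the superoperators just constructed are those of Eq.~\eqref{Eq:LLambda}.

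It remains to take their long-time limit. In the Schr\"odinger picture, an insertion at time $v$ contains $A_\alpha(v-t)$. If all times are measured from $t$, then $t$ enters only through the requirement $v\ge0$, which is inactive when $\ell_j\le t$. The limit therefore exists when $M_j<\infty$, and the difference from it is bounded by the part of the weight with $\ell_j>t$. Integrating over $t$ gives
\begin{equation}
\|L^{(2j)}(t)\|\le M_j,
\qquad
\int_0^\infty\|L^{(2j)}(t)-L^{(2j)}\|\,dt\le\frac{M_{j+1}}{2M_1}.
\label{Eq:Tail}
\end{equation}

The limits are continuous in $H_S$ by dominated convergence. A change $\delta H_S$ alters each insertion by at most $2\ell_j\|\delta H_S\|$, so they are Lipschitz in $H_S$ when $M_{j+1}<\infty$.

\section{Contraction of the Latent-Resonance Generator\label{App:Rule}}

We use the TCL4 population block of Ref.~\cite{Crowder}, in the form given in Ref.~\cite{D}. It is a finite linear combination, with coefficients quartic in $A$, of the following kernels and their complex conjugates:
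\begin{equation}
\mathsf F=i\Gamma_{-\omega_2}\mathsf D,
\qquad
\mathsf C=i\Gamma^*_{\omega_2}\mathsf D,
\qquad
\mathsf R=\tilde{\mathsf R}+i\Gamma_{\omega_2}\mathsf D.
\end{equation}
Here $\Omega=\omega_1+\omega_2+\omega_3$, $\mathsf D=(\Gamma_{\omega_1-\Omega}-\Gamma_{\omega_1})/\Omega$, and
\begin{equation}
\tilde{\mathsf R}=-\int_0^\infty\!ds\int_0^\infty\!ds'\,C(s)C(s')\,e^{i\omega_1s+i\omega_2s'}
\int_0^{\min(s,s')}\!dt\,e^{-i\Omega t}.
\label{Eq:Rtilde}
\end{equation}

At $\Omega=0$ we have $\mathsf D=-\Gamma'_{\omega_1}$, and we label the kernels by $\omega_1,\omega_2$ only. The columns of $L_{\rm rg}$ sum to zero. With $a_{ni}=|A_{ni}|^2$, its elements for $n\ne i$ are
\begin{align}
(L_{\rm rg})_{ni}=2\re\Big\{&A_{nn}A_{ii}\,a_{ni}\,(\mathsf C-\mathsf F+2\mathsf R)_{in,0}
+\sum_m\Big[a_{ni}a_{im}\,\mathsf F_{in,mi}
\nonumber\\
&+a_{ni}a_{nm}\big(\mathsf C_{nm,in}+\mathsf R_{nm,in}-\mathsf R_{in,nm}\big)
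-a_{nm}a_{im}\,(\mathsf C+\mathsf R)_{mn,im}\Big]\Big\}.
\label{Eq:LrgExplicit}
\end{align}
This is the first equation of Appendix~B in Ref.~\cite{D}, regrouped so that the sum includes $m=n$ and $m=i$.

\subsection{Commutator Form}

Assume $M_2<\infty$, and define the real symmetric function
\begin{equation}
\Phi(\omega,\omega')=\int_{\mathbb R^2}ds\,ds'\,|s-s'|\,C(s)C(s')\,e^{i\omega s+i\omega's'}.
\end{equation}
At fixed $r=s-s'$, the remaining integral of $C(s)C(s')e^{i\omega s+i\omega's'}$ equals $(2/\pi)\int d\mu\,J_{\omega+\mu}J_{\omega'-\mu}e^{-i\mu r}$. Reversing $\mu$ and $r$ and using the KMS condition gives
\begin{equation}
\Phi(-\omega,-\omega')=e^{-\beta(\omega+\omega')}\Phi(\omega,\omega').
\label{Eq:PhiKMS}
\end{equation}

The function $\frac12(|s|+|s'|-|s-s'|)$ equals $\min(|s|,|s'|)$ when $s$ and $s'$ have the same sign, and vanishes otherwise. Using $C(-s)=C(s)^*$ in Eq.~\eqref{Eq:Rtilde}, we obtain at $\Omega=0$
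\begin{equation}
2\re\tilde{\mathsf R}_{\omega,\omega'}
=\tfrac12\Phi(\omega,\omega')-2J_{\omega'}S'_\omega-2J_\omega S'_{\omega'}.
\end{equation}
The four combinations in Eq.~\eqref{Eq:LrgExplicit} become
\begin{align}
2\re(\mathsf C-\mathsf F+2\mathsf R)_{in,0}&=\Phi(\omega_{in},0)-4J_{in}S'_0,\\
2\re\mathsf F_{in,mi}&=2J_{im}S'_{in}+2S_{im}J'_{in},\\
2\re(\mathsf C_{nm,in}+\mathsf R_{nm,in}-\mathsf R_{in,nm})&=4J_{in}S'_{nm}-2J_{nm}S'_{in}-2S_{nm}J'_{in},\\
2\re(\mathsf C+\mathsf R)_{mn,im}&=2J_{im}S'_{mn}-2J_{mn}S'_{im}+\tfrac12\Phi(\omega_{mn},\omega_{im}).
\end{align}

Introduce the matrices $w_{ni}=2a_{ni}J_{in}$ and $y_{ni}=a_{ni}S'_{in}$, including their diagonals. Let $\gamma_i=\sum_nw_{ni}$ and $z_i=\sum_ny_{ni}$. Then $W=w-\operatorname{diag}\gamma$, and we put $Y=y-\operatorname{diag}z$. Summing over $m$ gives
\begin{equation}
(L_{\rm rg})_{ni}=[w,y]_{ni}+y_{ni}(\gamma_i-\gamma_n)+w_{ni}(z_n-z_i)
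+2a_{ni}J'_{in}(\varepsilon_i-\varepsilon_n)+T_{ni},
\end{equation}
where
\begin{equation}
T_{ni}=w_{ni}(z_n+z_i)+A_{nn}A_{ii}a_{ni}\big[\Phi(\omega_{in},0)-4J_{in}S'_0\big]
-\tfrac12\sum_ma_{nm}a_{im}\Phi(\omega_{mn},\omega_{im}).
\end{equation}

The first three terms form $[W,Y]_{ni}$. The fourth is $(\delta W)_{ni}$, where $\delta$ denotes the first variation under $E_n\to E_n+\varepsilon_n$. Choose the diagonal of $T$ so that its columns sum to zero. All the other matrices have this property, so
\begin{equation}
L_{\rm rg}=[W,Y]+\delta W+T.
\end{equation}

By Eq.~\eqref{Eq:PhiKMS} and the KMS condition, $T_{ni}p_i=T_{in}p_n$, and hence $Tp=0$. Since $Wp=0$ for every choice of energies, $(\delta W)p=-W\delta p$. Finally, Eq.~\eqref{Eq:q} states that $q=\delta p-Yp$. Therefore
\begin{equation}
L_{\rm rg}\,p=WYp-W\delta p=-Wq,
\end{equation}
which is Eq.~\eqref{Eq:Lrg}.

\subsection{Integrable Correlations}

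For $\Omega\ne0$, the innermost integral in Eq.~\eqref{Eq:Rtilde} is bounded by $2/|\Omega|$. Every kernel in $N_{\rm rg}$ is then continuous in the $L^1$ norm of $C$, and so is $V$.

Any integrable KMS correlation function is an $L^1$ limit of KMS correlation functions with all moments finite: first multiply $J$ by $e^{-\delta'\omega^2}$, and then apply Eq.~\eqref{Eq:Damp}. The selection rule~\eqref{Eq:Rule} holds for each approximant, and it passes to the limit.

\section{Stability and Error Bounds}

\subsection{Uniform Relaxation\label{App:Stability}}

In this subsection we use the inner product
\begin{equation}
\langle X,X'\rangle=\Tr\big[X^\dagger(\tau^{(0)})^{-1/2}X'(\tau^{(0)})^{-1/2}\big].
\end{equation}
It depends continuously on $H_S$, and its norm is uniformly equivalent to the trace norm on $\mathcal K$. The generator $L^{(0)}$ is anti-Hermitian, and the traceless matrices form the orthogonal complement of $\tau^{(0)}$.

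The Davies generator is the compression of $L^{(2)}$ to the eigenspaces of $L^{(0)}$. Its Lamb-shift part is anti-Hermitian. Its dissipator is Hermitian and nonpositive, and for mixing $H_S$ its kernel is spanned by $\tau^{(0)}$~\cite{Davies,Alicki,Spohn}. Hence
\begin{equation}
\re\langle X,L^{(2)}X\rangle<0
\label{Eq:Gap}
\end{equation}
for every traceless eigenvector $X$ of $L^{(0)}$.

We claim that there are $\eta\in(0,1]$ and $\lambda_0>0$ for which
\begin{equation}
\|(\zeta-L_k)X\|\ge\eta\,\big(\lambda^2+|\re\zeta|\big)\,\|X\|
\label{Eq:Resolvent}
\end{equation}
whenever $H_S\in\mathcal K$, $0<\lambda\le\lambda_0$, $\re\zeta\ge-\eta\lambda^2$, and $\Tr X=0$.

Suppose not. Then there are sequences $H_n\to H_*\in\mathcal K$, $\lambda_n\to0$, and traceless unit vectors $X_n\to X$ that violate the claim with $\eta=1/n$, at points with $\re\zeta_n\ge-\lambda_n^2/n$. Taking the real part of the inner product with $X_n$ gives
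\begin{equation}
\big|\re\zeta_n-\lambda_n^2\re\langle X_n,L^{(2)}X_n\rangle\big|
\le\frac{\lambda_n^2+|\re\zeta_n|}{n}+O(\lambda_n^4).
\end{equation}
It follows that $\re\zeta_n=O(\lambda_n^2)$. Dividing by $\lambda_n^2$ then gives $\re\langle X,L^{(2)}X\rangle\ge0$ at $H_*$.

It also follows that $(\zeta_n-L_k)X_n\to0$. The $\zeta_n$ are therefore bounded, and $X$ is a traceless eigenvector of $L^{(0)}$ at $H_*$. This contradicts Eq.~\eqref{Eq:Gap} and proves the claim.

Setting $\zeta=0$ in Eq.~\eqref{Eq:Resolvent} gives the bound on $L_k^{-1}$. The same inequality shows that the resolvent of $L_k+\eta\lambda^2$ at any $\zeta'$ with $\re\zeta'>0$ is bounded by $1/(\eta\re\zeta')$.

The Kreiss matrix theorem states that, in dimension $d$, a resolvent bound $\kappa/\re\zeta'$ on the right half-plane bounds the semigroup by $e\,d\,\kappa$~\cite{TE}. Applying it with $d=N^2-1$ completes the proof of Eq.~\eqref{Eq:Stability}.

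\subsection{Comparison with the Exact Dynamics\label{App:Transient}}

Assume $M_{k+2}<\infty$, and choose $\eta$ and $\lambda_0$ to serve for both $L_k$ and $L_{k+1}$. Write $D_j(t)=L_j(t)-L_j$. By Eq.~\eqref{Eq:Tail},
\begin{equation}
\int_0^\infty\|D_j(t)\|\,dt\le\kappa\lambda^2\quad(j=k,k+1),
\qquad
\int_0^\infty\|D_{k+1}(t)-D_k(t)\|\,dt\le\kappa\lambda^{2k+2}.
\label{Eq:Dint}
\end{equation}
Gr\"onwall's inequality and Eq.~\eqref{Eq:Stability} then bound the propagators of $L_k(t)$ and $L_{k+1}(t)$ from $s$ to $t$, on traceless matrices, by $\kappa e^{-\eta\lambda^2(t-s)}$.

Let $x=\rho-\tau$. Equations~\eqref{Eq:Memory} and~\eqref{Eq:Main1}, used at order $k+1$, give
\begin{equation}
\dot x=L_{k+1}(t)\,x+D_{k+1}(t)\,\tau+r(t),
\qquad
\|r(t)\|_1\le2M_{k+2}\lambda^{2k+4},
\end{equation}
with $r$ traceless. Duhamel's formula and Eq.~\eqref{Eq:Taylor} yield
\begin{equation}
\|x(t)\|_1\le\kappa\Big[\|\rho(0)-\tau^{(0)}\|_1\,e^{-\eta\lambda^2t}+\lambda^2\Big].
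\label{Eq:x}
\end{equation}

For the closure, $x_k=\rho_k-\tau_k$ obeys $\dot x_k=L_k(t)x_k+D_k(t)\tau_k$. The difference $\chi=x-x_k$ is traceless, starts at $\tau_k-\tau$, and satisfies
\begin{equation}
\dot\chi=L_k(t)\chi+\lambda^{2k+2}L^{(2k+2)}(t)\,x
+D_k(t)(\tau-\tau_k)+\big[D_{k+1}(t)-D_k(t)\big]\tau+r(t).
\end{equation}

Apply Duhamel's formula once more. The initial value and the two terms containing $D$ contribute $O(\lambda^{2k+2})$, by Eqs.~\eqref{Eq:Taylor} and~\eqref{Eq:Dint}. The term $r$ contributes the same order, since integrating the propagator costs a factor $\lambda^{-2}$. By Eq.~\eqref{Eq:x}, the remaining term contributes at most
\begin{equation}
\kappa\lambda^{2k+2}\int_0^tds\,e^{-\eta\lambda^2(t-s)}\|x(s)\|_1
\le\kappa\lambda^{2k+2}\Big[\|\rho(0)-\tau^{(0)}\|_1\,t\,e^{-\eta\lambda^2t}+1\Big].
\end{equation}
Since $\rho-\rho_k=\chi+\tau-\tau_k$, this proves Eq.~\eqref{Eq:Main3}.

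\end{document}
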